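\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\ex}{\mathrm e}
\newcommand{\sh}{\mathrm s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title{Einstein's effective viscosity in a finite container:\\
the sharp error up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the error in Einstein's formula for $N$ rigid spheres
centered on a cubic lattice in a spherical container. For every $N$ and every
radius up to and including contact, the error, maximized over the imposed strain,
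is comparable to $\phi^2\min\{h^{-1},N^{2/3}\}$. Here $\phi$ is the volume
fraction and $h$ is the gap between neighbors. We also obtain the asymptotic value
of the effective viscosity as $h\to0$ and $N\to\infty$, with no relation imposed
between the two. It is given by a two-velocity variational problem that combines
lubrication, friction at the wall, and Darcy flow. In particular, we identify the
exact range in which the viscosity of the infinite lattice is observed.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine how accurate Einstein's formula is for a
lattice of rigid spheres in a finite container, whatever the number of spheres and
whatever their concentration.

According to Einstein \cite{E}, a fluid of viscosity $\eta$ that carries a small
volume fraction $\phi$ of rigid spheres has effective viscosity
$\hat\eta\approx\eta(1+\frac52\phi)$. This was justified by extremum principles in
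\cite{KRM}, and for periodic suspensions in \cite{AGKL}. Haines and Mazzucato
\cite{HM} considered $N$ spheres of radius $a$, centered at points of $\Z^3$, in a
ball of finite radius $R$. Their main theorem states that
\begin{equation}\label{HM}
\Big|\hat\eta-\eta\Big(1+\frac52\phi\Big)\Big|\le C\eta\phi^{3/2}
\qquad\text{for }\phi<\frac\pi6,
\end{equation}
with $C$ independent of $N$.

The dilute theory has since been extended to disordered suspensions in
\cite{NS,HW,GVHo}. G\'erard-Varet and Hillairet \cite{GVH} computed the $\phi^2$
term as $N\to\infty$, in particular for the cubic lattice. Duerinckx and Gloria
\cite{DG} proved optimal error bounds and expansions to all orders for stationary
suspensions. The exponent $2$ is thus known for dilute, well separated arrays.

Near close packing the small parameter is the gap $h=1-2a$. Following Frankel and
Acrivos \cite{FA}, Nunan and Keller \cite{NK} found by lubrication analysis that,
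for the infinite cubic lattice, $\hat\eta/\eta$ behaves like $3\pi/(16h)$ in
extension and like $\frac\pi4\log\frac1h$ in shear. The network approximations of
\cite{BBP,BP,BGN} treat a finite container, with $N$ fixed and gaps tending to
zero. Homogenization \cite{LS,DG1,D} treats $N\to\infty$ with the gaps, or their
distribution, fixed. We know of no earlier result that is uniform in both
parameters.

We prove that, in the geometry of \cite{HM}, there are absolute constants $c,C>0$
such that for all $R>1$ and all $0<a\le\frac12$,
\begin{equation}\label{goal}
c\,\eta\phi^2\min\{h^{-1},N^{2/3}\}
\le\max_\epsilon\Big|\hat\eta-\eta\Big(1+\frac52\phi\Big)\Big|
\le C\eta\phi^2\min\{h^{-1},N^{2/3}\},
\end{equation}
where $\epsilon$ is the imposed strain (Theorem \ref{main}). This sharpens
\eqref{HM} and corrects it in two respects. First, the constant in \eqref{HM}
cannot be independent of $N$ on the whole range. Second, $\phi$ has to be the
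actual volume fraction $Na^3/R^3$. The value $4\pi a^3/3$ used in \cite{HM} gives
the right first-order term at fixed $N$ only when $N$ equals the volume of the
container.

We then find the exact asymptotics as $h\to0$ and $R\to\infty$ at arbitrary
relative rates (Theorem \ref{asym}). Put $M=3\pi/(8h)$ in extension and
$M=\frac\pi2\log\frac2h$ in shear. Then
\begin{equation}\label{regimes}
\frac{\hat\eta}{\eta}\sim
\begin{cases}
M/2, & M\ll R,\\
\kappa M/2, & R\ll M\ll R^2,\\
R^2/(10k), & R^2\ll M.
\end{cases}
\end{equation}
Here $k$ is the permeability of the array of touching spheres, and
$\kappa\in(0,1)$ depends only on whether the strain is an extension or a shear.
The first line is the value of \cite{NK}. In the second regime the lattice slips
along the wall. In the third it stops deforming, and the fluid seeps through it.
Theorem \ref{asym} also covers the transitions $M\asymp R$ and $M\asymp R^2$. Its
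limit model is of the type used for compacting two-phase media \cite{McK}.

Several ingredients of the proofs are classical: the comparison with single-sphere
cells \cite{KRM,DG}, the Hashin--Shtrikman argument \cite{HS}, the lubrication
profiles \cite{FA,NK,BBP}, Tartar's correction of the divergence in a porous medium
\cite{T}, two-scale convergence \cite{A}, and the lifting of a boundary layer to a
cylinder \cite{GVM}. We use the symmetry of the ball in an essential way, and we
obtain no rate of convergence in \eqref{regimes}.

The rest of this section describes the model and the plan of the proof. Section
\ref{sec2} contains estimates for the flow between the spheres. We prove
\eqref{goal} in Section \ref{sec3}, and \eqref{regimes} in Section \ref{sec4}.

Our notation is as follows. We write $\|\cdot\|_U$ for the $L^2(U)$ norm, and omit
$U$ when it is the container. The symmetric gradient of $u$ is $Du$, with entries
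$D_{ij}u$. The unit ball is $\B$, its boundary is $S$, and $x'=(x_1,x_2)$. The
relation $A\asymp B$ means $cB\le A\le CB$, and $A\sim B$ means $A/B\to1$.
We often use Bogovski\u\i's theorem \cite[Section III.3]{G}. On a connected union
of finitely many bounded domains, each star-shaped with respect to a ball, every
$g\in L^2$ of mean zero equals $\dv f$ for some $f\in H^1_0$ with
$\|\nabla f\|_{L^2}\le C\|g\|_{L^2}$. The field $f$ is linear in $g$, and belongs
to $C_c^\infty$ if $g$ does. The constant depends only on the number of pieces,
their diameters, the radii of the balls, and the volumes of the overlaps.

\subsection{Preliminaries}

Let $\Omega=B(0,R)$ with $R>1$, let $\Lambda=\Z^3\cap B(0,R-1)$, and let
$N=\#\Lambda\asymp R^3$. The spheres are $B^z=B(z,a)$, $z\in\Lambda$, where
$0<a\le\frac12$. We set $h=1-2a$ and $\phi=Na^3/R^3$.

Let $\epsilon\ne0$ be a symmetric traceless matrix. A field
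$u\in\epsilon x+H^1_0(\Omega)^3$ is \emph{admissible} if it is solenoidal and equals
a rigid motion $r^z=V^z+\omega^z\times(x-z)$ in each $B^z$. The flow $u$ of the
suspension minimizes the dissipation $E=2\eta\|Du\|^2$ among admissible fields, and
$\hat\eta=E/(2|\Omega||\epsilon|^2)$. For $h>0$ this is the Stokes problem with
force-free and torque-free spheres of \cite{HM}. Admissible fields also exist for
$h=0$, by Lemma \ref{denseup}.

In all proofs we take $\eta=1$. Since $2\|Df\|^2=\|\nabla f\|^2$ for solenoidal
$f\in H_0^1$, the flow also minimizes $J=\|\nabla u\|^2$, and
\begin{equation}\label{etaJ}
\hat\eta=1+\frac{\|D(u-\epsilon x)\|^2}{|\Omega||\epsilon|^2}
=\frac12+\frac{J}{2|\Omega||\epsilon|^2}.
\end{equation}
The dissipation is a quadratic form in $\epsilon$ with cubic symmetry. Therefore
\begin{equation}\label{split}
\hat\eta\,|\epsilon|^2=\hat\eta_\ex\sum_i\epsilon_{ii}^2
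+\hat\eta_\sh\sum_{i\ne j}\epsilon_{ij}^2 ,
\end{equation}
where $\hat\eta_\ex$ and $\hat\eta_\sh$ are the viscosities for the extension
$\epsilon^\ex=\operatorname{diag}(1,-1,0)$ and the shear
$\epsilon^\sh=e_1\otimes e_2+e_2\otimes e_1$. Unless we say otherwise,
$\epsilon=\epsilon^*$ with $*\in\{\ex,\sh\}$. We define
\begin{gather*}
M_\ex=\frac{3\pi}{8h},\qquad M_\sh=\frac\pi2\log\frac2h,\qquad
m_*=\min\{M_*,R^2\},\\
q_\ex(v)=\sum_i(\partial_iv_i)^2,\qquad q_\sh(v)=\sum_{i\ne j}(D_{ij}v)^2 .
\end{gather*}
For $h=0$ we put $M_*=\infty$, with the convention $\infty\cdot0=0$.

We call a field $v$ \emph{symmetric} if $v(Px)=\pm Pv(x)$ for every signed
permutation matrix $P$ with $P\epsilon P^T=\pm\epsilon$. The flow is symmetric, by
uniqueness. In extension, a symmetric field has $v_i$ odd in $x_i$ and even in the
other variables. In shear, $v_1$ is odd in $x_2$, $v_2$ is odd in $x_1$, $v_3$ is
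odd in $x_3$, and no nonzero rigid motion is symmetric.

\subsection{Outline}

We interpolate the velocities $V^z$ by a field $\tilde v$. The dissipation in the
gaps controls $M_*\int q_*(\tilde v)$, and the total dissipation controls
$\|u-\tilde v\|^2$. Since $\epsilon x$ is a gradient, incompressibility gives
$\int_\Omega\epsilon x\cdot u=\int_\Omega|\epsilon x|^2$. This forces either the
lattice to deform or the fluid to move through it, and yields $J\ge cR^3m_*$. Two
explicit trial flows give the matching upper bound.

For the asymptotics we separate the dissipation in the gaps from the remainder. The
first part converges to the lubrication energy. The second converges to a Darcy
energy if $M_*/R^2$ is bounded below, and to a boundary layer energy if $M_*/R$ is
bounded above. The lubrication energy controls only some of the derivatives of the
velocity, so a density lemma is needed to match the two bounds.

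\section{Estimating the flow between the spheres}\label{sec2}

In this section $\frac14\le a\le\frac12$ and $0<\rho\le\frac1{20}$. For two
neighboring spheres we use coordinates in which the centers are $\pm e_3/2$. The
width of the gap is $H(x')=1-2\sqrt{a^2-|x'|^2}$. For $|x'|\le2\rho$ it satisfies
$H\asymp h+|x'|^2$, $|\nabla H|\le C|x'|$, and $|\nabla^2H|\le C$. The \emph{neck}
between the spheres is
\[
G_\rho=\{|x'|<\rho,\ |x_3|<H/2\},
\]
and $\Gamma_\rho$ is the union of all necks. The necks forming $\Gamma_{2\rho}$ are
disjoint. Put
\[
I_\ex=\int_{|x'|<\rho}\frac{3|x'|^2}{H^3}\,dx',\qquad
I_\sh=\int_{|x'|<\rho}\frac{dx'}H .
\]
Since $H=h+|x'|^2/a+O(|x'|^4)$, for fixed $\rho$ we have
\begin{equation}\label{IM}
I_*\asymp M_*,\qquad I_*\sim M_*\quad\text{as }h\to0 .
\end{equation}
If the two spheres move with rigid motions $r_\pm$, of angular velocities
$\omega_\pm$, we write $r_+-r_-=\delta+\varpi\times x$.

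\subsection{Estimates in a neck}

\begin{lemma}\label{necklow}
If $u\in H^1$ is solenoidal and equals $r_\pm$ on the two spheres, then
\[
I_\ex^{1/2}|\delta_3|\le\|\nabla u\|_{G_\rho},\qquad
I_\sh^{1/2}|\delta'|\le\|\nabla u\|_{G_\rho}+\rho(|\omega_+|+|\omega_-|).
\]
\end{lemma}

\begin{proof}
Let $u_\pm'$ be the values of $u'$ at $x_3=\pm H/2$, and let
$Q=\int u'\,dx_3-\frac H2(u_+'+u_-')$. Subtracting from $u'$ its affine interpolant
in $x_3$, we get
\[
\int_{-H/2}^{H/2}|\partial_3u'|^2dx_3\ge\frac{|u_+'-u_-'|^2}{H}+\frac{12|Q|^2}{H^3}.
\]
By incompressibility, the flux of $\int u'dx_3$ through the circle $|x'|=s$ is
$-\pi s^2\delta_3$. The fields $u_\pm'$ have no flux through this circle, and $H$ is
constant on it. Hence the mean of $|Q|^2$ on the circle is at least
$s^2\delta_3^2/4$, which gives the first bound. The mean of $u_+'-u_-'$ on the
circle is $\delta'+\frac H2(\omega_++\omega_-)\times e_3$. The second bound follows
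from the triangle inequality in $L^2(dx'/H)$.
\end{proof}

\begin{lemma}\label{neckup}
Let $h>0$, $\bar r=\frac12(r_++r_-)$, and $K=|\delta|+|\omega_+|+|\omega_-|$. There
is a solenoidal field $U$ in $G_{2\rho}$, equal to $r_\pm$ on the two spheres, such
that
\[
\|\nabla U\|_{G_\rho}\le I_\ex^{1/2}|\delta_3|
+I_\sh^{1/2}\big(|\delta'|+C|\delta_3|+C|\varpi|\big)+CK .
\]
Moreover, $\|U-\bar r\|_{G_{2\rho}}\le CK$, and $|U-\bar r|+|\nabla U|\le C_\rho K$
outside $G_\rho$.
\end{lemma}

\begin{proof}
Let $\Theta(\tau)=\frac32\tau-2\tau^3$ and $\Xi=x_3^2/(2H)+H/8$. Set
\[
U=\bar r+\curl\Big[\Theta\Big(\frac{x_3}H\Big)
\Big(\frac{\delta_3}2e_3\times x-\frac{|x|^2}2\varpi\Big)\Big]
+\partial_3\Xi\,\delta'-(\delta'\cdot\nabla'\Xi)e_3 .
\]
This field is solenoidal. At $x_3=\pm H/2$ we have $\Theta=\partial_3\Xi=\pm\frac12$,
$\Theta'=0$, and $\nabla'\Xi=0$, so $U=r_\pm$ there.

The term with $\delta_3$ has $\partial_3U'=-\delta_3x'\Theta''/(2H^2)$. Its squared
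norm is $I_\ex\delta_3^2$, because $\int_{-1/2}^{1/2}(\Theta'')^2=12$. The other
derivatives of this term are $O(|\delta_3|/H)$. Since $|x|^2\le CH$, the term with
$\varpi$ has gradient $O(|\varpi|/H)$. The term with $\delta'$ has
$\partial_3U'=\delta'/H$, and its other derivatives are $O(|\delta'|H^{-1/2})$.
Also $|U-\bar r|\le CKH^{-1/2}$. The claims follow from
$\|H^{-1}\|^2_{G_\rho}=I_\sh$ and $\|H^{-1/2}\|_{G_{2\rho}}\le C$.
\end{proof}

The next lemma concerns spheres in contact.

\begin{lemma}\label{contact}
Let $a=\frac12$, and let $f$ be a solenoidal $H^1$ field.
\begin{enumerate}
\item[(i)] Suppose that $f=0$ on two neighboring spheres. There is a solenoidal $H^1$
field $\tilde f$, linear in $f$, which vanishes in $G_\rho$, equals $f$ outside
$G_{2\rho}$, and satisfies
$\|\nabla\tilde f\|_{G_{2\rho}}\le C\|\nabla f\|_{G_{2\rho}}$. The constant is
independent of $\rho$.
\item[(ii)] If $f$ is rigid on each of the eight spheres at the vertices of a unit
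cube, then the eight motions coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the variables $y=(x'/\rho,x_3/\rho^2)$, the sets
$G_{2\rho}\setminus\overline{G_\rho}$ form a uniformly Lipschitz family. Let
$\chi(|y'|)$ be a cutoff equal to $0$ for $|y'|\le1$ and to $1$ for $|y'|\ge2$. The
function $\nabla_y\chi\cdot f'$ has mean zero, since $(1-\chi)f$ vanishes on
$\partial G_{2\rho}$. By the theorems of Bogovski\u\i{} and Poincar\'e, it equals
$\dv_yb$ for some $b\in H^1_0$ with
$\|\nabla_yb\|_{L^2_y}\le C\|\partial_{y_3}f'\|_{L^2_y}$. Take
$\tilde f=\chi f-(b',\rho b_3)$. The estimate follows from
$|\nabla_x(b',\rho b_3)|\le\rho^{-2}|\nabla_yb|$ and
$\|f\|_{G_{2\rho}}\le C\rho^2\|\nabla f\|_{G_{2\rho}}$.

(ii) Consider one contact. Since $I_\ex=I_\sh=\infty$, Lemma \ref{necklow} gives
$\delta=0$. After subtracting $\bar r$, we have $f=\pm\frac12\varpi\times x$ on the
two spheres. Let $\varphi(x')=\rho^{-1}(\varpi\times x')_3(1-|x'|/\rho)_+$. The
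divergence theorem gives, as $\rho\to0$,
\[
\int_{G_\rho}\nabla\varphi\cdot f=\int\varphi\,(\varpi\times x')_3\,dx'+O(\rho^5)
=c|\varpi'|^2\rho^3+O(\rho^5).
\]
Integrating in $x_3$ from one sphere, we find
$\int_{G_\rho}|f|\le C\rho^5+C\rho^4\|\nabla f\|_{G_\rho}$. The left side above is
therefore $o(\rho^3)$, and $\varpi'=0$.

Thus, from $z$ to $z+e_i$, the motion changes by $\tau_{z,i}\,e_i\times(x-z)$ for
some number $\tau_{z,i}$. These changes sum to zero around the face spanned by $e_i$
and $e_j$. The linear part of that identity says that opposite edges carry the same
number. The constant part then gives $\tau_{z,i}=-\tau_{z,j}$. So all edges parallel
to $e_i$ carry one number $\tau_i$, and $\tau_1=-\tau_2=\tau_3=-\tau_1$. Hence all
of them vanish.
\end{proof}

\subsection{Estimate of the velocity of the lattice}

\begin{lemma}\label{solid}
Let $u$ be the flow, $R\ge8$, and $\Omega'=B(0,R-4)$. There is a symmetric Lipschitz
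field $\tilde v$ on $\Omega'$, obtained by local averaging of the $V^z$, such that
\begin{gather}
\|u-\tilde v\|_{\Omega'}^2+\|u-\epsilon x\|^2_{\Omega\setminus\Omega'}\le CJ,
\label{solid1}\\
I_j\int_{\Omega'}q_j(\tilde v)\le\|\nabla u\|^2_{\Gamma_\rho}+C\rho J
\qquad\text{for both }j=\ex\text{ and }j=\sh.\label{solid2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b_l$ be the $l$-fold convolution of the indicator of $[-\frac12,\frac12]$, and
let $\bar b_l(s)=\frac12\big(b_l(s+\frac12)+b_l(s-\frac12)\big)$. These kernels are
even and nonnegative, have integral one, and their integer translates sum to one.
Set
\[
\tilde v_i(x)=\sum_zV^z_i\,\bar b_2(x_i-z_i)\prod_{j\ne i}b_3(x_j-z_j).
\]
Only points $z$ with $|x-z|<2.6$ contribute, and they belong to $\Lambda$. Since
$V^z$ is the mean of $u$ on $B^z$, Poincar\'e's inequality gives \eqref{solid1}.

The relative velocity at the midpoint of $z$ and $z+e_i$ is
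\[
\delta^{z,i}=V^{z+e_i}-V^z-\tfrac12(\omega^z+\omega^{z+e_i})\times e_i .
\]
Using $b_l'(s)=b_{l-1}(s+\frac12)-b_{l-1}(s-\frac12)$ and summing by parts, we obtain
\begin{align*}
\partial_1\tilde v_1&=\sum_z\delta^{z,1}_1\;
\bar b_1(x_1-z_1-\tfrac12)\,b_3(x_2-z_2)\,b_3(x_3-z_3),\\
D_{12}\tilde v&=\sum_z
\frac{\delta^{z,1}_2+\delta^{z+e_2,1}_2+\delta^{z,2}_1+\delta^{z+e_1,2}_1}{4}\;
b_2(x_1-z_1-\tfrac12)\,b_2(x_2-z_2-\tfrac12)\,b_3(x_3-z_3).
\end{align*}
In the second line the angular velocities cancel around the face. The other entries
are analogous. By Jensen's inequality, $\int q_\ex(\tilde v)$ is at most the sum over
the necks of $\delta_3^2$, in the local coordinates, and $\int q_\sh(\tilde v)$ is at
most the sum of $|\delta'|^2$. Now apply Lemma \ref{necklow} and
$\sum_z|\omega^z|^2\le CJ$.
\end{proof}

\subsection{Estimates for trial flows}

Trial flows need only be approximately solenoidal, in the following sense.

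\begin{lemma}\label{correct}
Let $u_0\in\epsilon x+H^1_0(\Omega)^3$ be rigid on each sphere and solenoidal in
$\Gamma_\rho$. Let $F\in L^2(\Omega)^3$ be such that $u_0-\epsilon x-F$ is orthogonal
to all gradients. Then admissible fields exist, and
\[
J^{1/2}\le\|\nabla u_0\|+C_\rho\big(\|\dv u_0\|+\|F\|\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be $\Omega$ with the closed spheres and necks removed. The gaps left
open have width at least $\rho^2$, and the spheres stay at distance $\frac12$ from
the wall. So $\mathcal D$ satisfies an interior cone condition with constants
depending only on $\rho$. For $x\in\Omega$, the set $\mathcal D\cap B(x,3)$ is
therefore covered by boundedly many subdomains of $\mathcal D$ of bounded diameter,
each star-shaped with respect to a ball of radius $c_\rho$. These balls can be joined
by boundedly many overlapping balls in $\mathcal D$, along the edges of the cells
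$z+[-\frac12,\frac12]^3$ or along the wall. Hence Bogovski\u\i's theorem applies,
with constant $C_\rho$, to data supported in $\mathcal D\cap B(x,3)$. The solution
belongs to $H^1_0(\mathcal D\cap B(x,C_\rho))$.

Take a partition of unity $\chi_j$ on $\Omega$, with bounded gradients, subordinate
to balls $B(x_j,1)$ of bounded overlap with $x_j\in\Omega$. Take functions $p_j$ of
integral one, bounded by $C_\rho$ and supported in $\mathcal D\cap B(x_j,1)$. Let
$g=\dv u_0$ and $F_{ji}=\int F\cdot(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j)$. Then
$\int\chi_jg=-\int F\cdot\nabla\chi_j=\sum_iF_{ji}$, and so
\[
g=\sum_j\Big(\chi_jg-p_j\int\chi_jg\Big)+\frac12\sum_{i,j}F_{ji}(p_j-p_i).
\]
Each term has mean zero and is supported in some $\mathcal D\cap B(x_j,3)$. Also
$\sum F_{ji}^2\le C\|F\|^2$. Solving the divergence equation term by term gives
$f\in H^1_0(\mathcal D)^3$ with $\dv f=g$ and
$\|\nabla f\|\le C_\rho(\|g\|+\|F\|)$. The field $u_0-f$ is admissible.
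\end{proof}

\begin{lemma}\label{lub}
Let $h>0$, $v\in C^\infty(\overline\B)^3$, and $V(x)=Rv(x/R)$. If $*=\sh$, assume that
$\partial_iv_i=0$ for each $i$. There is $U\in H^1(\Omega)^3$, rigid on each sphere,
solenoidal in $\Gamma_\rho$, and equal to $V$ for $|x|>R-\frac14$, such that
\[
\|U-V\|^2+\|\nabla U\|^2_{\Omega\setminus\Gamma_\rho}\le CR^3,\qquad
\|\nabla U\|^2_{\Gamma_\rho}\le CR^3M_* ,
\]
with $C$ depending on $v$ and $\rho$. As $h\to0$ and $R\to\infty$,
\[
\|\nabla U\|^2_{\Gamma_\rho}\le R^3M_*\Big(\int_\B q_*(v)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
In $B^z$ let $U=r^z:=V(z)+\frac12\curl V(z)\times(x-z)$. In $\Gamma_\rho$ use the
fields of Lemma \ref{neckup}. In the fluid outside $\Gamma_{2\rho}$ let
$U=V+\sum_z\chi_z(r^z-V)$, where $\chi_z$ is a cutoff equal to one on $B^z$ and
supported in $B(z,a+\rho^2/2)$. These supports overlap only within the spheres and
$\Gamma_\rho$. In $\Gamma_{2\rho}\setminus\Gamma_\rho$, interpolate between the two
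definitions with a cutoff in $|x'|$. Both have the right values on the spheres.

The first bound follows from Lemma \ref{neckup}, since $K\le C$. For the neck between
$z$ and $z+e_i$, Taylor's formula gives $\delta=Dv(z/R)e_i+O(1/R)$ and
$\varpi=O(1/R)$. If $*=\sh$, then $\delta\cdot e_i=0$ exactly. If $*=\ex$, we use
$I_\sh\le CI_\ex$, and $I_\sh=o(I_\ex)$ as $h\to0$. Summing the estimate of Lemma
\ref{neckup} and using \eqref{IM} gives the other two bounds.
\end{proof}

\section{Error estimate}\label{sec3}

In view of \eqref{split} and $N\asymp R^3$, the following theorem contains
\eqref{goal}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $R>1$, $0<a\le\frac12$, and
$*\in\{\ex,\sh\}$,
\begin{gather}
c\,\eta\,m_*\le\hat\eta_*\le C\eta\,m_*,\label{m1}\\
\big|\hat\eta_*-\eta\big(1+\tfrac52\phi\big)\big|\le C\eta\,\phi^2m_*,\label{m2}\\
\max\{\hat\eta_\ex,\hat\eta_\sh\}-\eta\big(1+\tfrac52\phi\big)
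\ge c\,\eta\,\phi^2m_\ex.\label{m3}
\end{gather}
\end{theorem}

\begin{proof}
We use the four lemmas below. If $a\le\frac14$ or $R\le8$, then $m_*\asymp1$, and
$\hat\eta_*\ge1$ by \eqref{etaJ}. Hence Lemmas \ref{denselow}, \ref{denseup}, and
\ref{dilute} give \eqref{m1}. For $a\le\frac14$, \eqref{m2} is Lemma \ref{dilute}.
For $a\ge\frac14$ it follows from \eqref{m1}, since $\phi\asymp1$. Finally,
\eqref{m3} follows from \eqref{m1} when $m_\ex$ is large, and from Lemma \ref{HSlem}
otherwise.
\end{proof}

\subsection{Lower bound for the effective viscosity}

\begin{lemma}\label{denselow}
If $a\ge\frac14$ and $R\ge8$, then $J\ge cR^3m_*$.
\end{lemma}

\begin{proof}
Take $\rho=\frac1{20}$. Since $\epsilon x$ is a gradient,
$\int_\Omega\epsilon x\cdot(u-\epsilon x)=0$. With \eqref{solid1}, this gives
\[
\int_{\Omega'}\epsilon x\cdot\tilde v
\ge\int_{\Omega'}|\epsilon x|^2-CR^{5/2}J^{1/2}\ge cR^5-CR^{5/2}J^{1/2}.
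\]
On the other hand, integration by parts, \eqref{solid2}, and \eqref{IM} give
\[
2\int_{\Omega'}\epsilon x\cdot\tilde v
=\int_{\Omega'}\big((R-4)^2-|x|^2\big)\,\epsilon:D\tilde v
\le CR^{7/2}(J/M_*)^{1/2}.
\]
Hence $R^{3/2}\le CJ^{1/2}(M_*^{-1/2}+R^{-1})$.
\end{proof}

\begin{lemma}\label{HSlem}
For all $a$ and $R$,
$\frac25\hat\eta_\ex+\frac35\hat\eta_\sh\ge1+\frac52\phi/(1-\phi)$.
\end{lemma}

\begin{proof}
Let $\epsilon^1,\dots,\epsilon^5$ be an orthonormal basis of the symmetric traceless
matrices. Let $u^l$ be the corresponding flows, and extend $f^l=u^l-\epsilon^lx$ by
zero. Let $\chi$ be the indicator of the spheres minus $\phi1_\Omega$. Then
$\int\chi\,\epsilon^l:Df^l=-\phi|\Omega|$.

Let $\Pi$ be the orthogonal projection in $L^2(\R^3)$ onto the strains of solenoidal
fields. It is a Fourier multiplier whose symbol is a projection of rank two, so
$\sum_l\|\Pi(\chi\epsilon^l)\|^2_{\R^3}=2\|\chi\|^2=2\phi(1-\phi)|\Omega|$. By the
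Cauchy--Schwarz inequality,
\[
25\phi^2|\Omega|^2\le2\phi(1-\phi)|\Omega|\sum_l\|Df^l\|^2 .
\]
The claim follows from \eqref{etaJ} and \eqref{split}.
\end{proof}

\subsection{Upper bound for the effective viscosity}

From now on $\zeta$ is a smooth radial cutoff with bounded gradient, equal to one for
$|x|\le R-\frac12$ and to zero near $\partial\Omega$.

\begin{lemma}\label{denseup}
If $a\ge\frac14$, then $J\le CR^3m_*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{correct} with $\rho=\frac1{20}$ and $F=u_0-\epsilon x$. The choice
$u_0=(1-\zeta)\epsilon x$ gives $J\le CR^5$, also for $h=0$. For $h>0$, the field
$u_0=U$ of Lemma \ref{lub}, with $v=\epsilon y$, gives $J\le CR^3M_*$.
\end{proof}

\begin{lemma}\label{dilute}
If $a\le\frac14$, then $|\hat\eta-1-\frac52\phi|\le C\phi^2$.
\end{lemma}

\begin{proof}
Let $u^\circ$ be the disturbance due to a single sphere. It equals $-\epsilon x$ for
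$|x|\le a$, and for $|x|>a$ it is
\[
u^\circ=-\frac{a^5}{|x|^5}\epsilon x
-\frac52(x\cdot\epsilon x)\Big(\frac{a^3}{|x|^5}-\frac{a^5}{|x|^7}\Big)x .
\]
Einstein's computation gives $\|Du^\circ\|^2_{\R^3}=s:=\frac52|B^0||\epsilon|^2$. Since the
sphere is free of force and torque, $\int Du^\circ:Dg=0$ for every compactly supported
solenoidal $g$ that is rigid on $B^0$.

Cut off $u^\circ$ in the shell $\frac38<|x|<\frac12$ and restore incompressibility there.
The squared strain norm becomes at most $s+Ca^6$. Adding the translates of this field
to $\epsilon x$ gives $\|D(u-\epsilon x)\|^2\le N(s+Ca^6)$.

Conversely, let $Q=B(0,\frac12)$, $f=(u-\epsilon x)(z+\cdot)$, and $g=f-u^\circ$ on $Q$.
Then $g$ is rigid on $B^0$. By the theorems of Korn and Bogovski\u\i, $g$ minus a rigid
motion has a solenoidal extension $\tilde g\in H^1_0(\B)^3$ with
$\|D\tilde g\|_\B\le C\|Dg\|_Q$. Hence
\[
\Big|\int_QDu^\circ:Dg\Big|=\Big|\int_{\B\setminus Q}Du^\circ:D\tilde g\Big|\le Ca^3\|Dg\|_Q .
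\]
Expanding the square, we get $\|Df\|_Q^2\ge\|Du^\circ\|_Q^2-Ca^6\ge s-Ca^6$. Sum over $z$
and use \eqref{etaJ} and $N\asymp|\Omega|$.
\end{proof}

\section{Asymptotics near close packing}\label{sec4}

The limit model has two coefficients, both defined for touching spheres. The
permeability $k\in(0,\infty)$ is given by
\[
k^{-1}|\xi|^2=\min\Big\{\int_{\T^3}|\nabla W|^2:\ \dv W=0,\quad
W=0\text{ on }B(0,\tfrac12),\quad\int_{\T^3}W=\xi\Big\},
\]
where $\T^3=\R^3/\Z^3$. It is a scalar by cubic symmetry.

To define the friction at the wall, let $Y=S\times\T^3\times(0,\infty)$. Its points
$(n,\theta,t)$ record the normal, the position in the lattice cell, and the depth. Put
$\nabla_n=\nabla_\theta-n\partial_t$. A field $W$ on $Y$ has \emph{slices}
\[
x\mapsto W(n,x,\sigma-x\cdot n),\qquad x\cdot n<\sigma,
\]
indexed by $(n,\sigma)\in S\times\R$, and their gradients are the slices of
$\nabla_nW$. The spheres of a slice are the $B(z,\frac12)$ with $z\in\Z^3$ and
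$z\cdot n<\sigma-1$. For a tangential field $\xi\in L^2(S)^3$ we set
\[
\beta(\xi)=\min\int_Y|\nabla_nW|^2 .
\]
The minimum is over all $W$ whose slices are, almost everywhere, solenoidal, zero on
their spheres, and equal to $\xi(n)$ on the plane $x\cdot n=\sigma$. Poincar\'e's
inequality, applied locally in the slices, gives $\|W\|_Y\le C\|\nabla_nW\|_Y$ for
such fields. With the trace inequality and the competitor $(1-2t)_+\xi(n)$, we get
$\beta(\xi)\asymp\|\xi\|_S^2$. Since $n$ is only a parameter in this problem, $\beta$
is a local friction law of Navier type.

Let $\mathcal W$ be the set of $w\in L^2(\B)^3$ such that $w-\epsilon y$ is orthogonal
to all gradients. This means that $\dv w=0$ in $\B$ and $w\cdot n=\epsilon y\cdot n$
on $S$. Denoting the tangential part on $S$ by a subscript $\tau$, we define
\begin{equation}\label{model}
\mathcal E=\inf\Big\{\int_\B\Big(M_\ex q_\ex(v)+M_\sh q_\sh(v)
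+\frac{R^2}{k}|w-v|^2\Big)+R\,\beta\big((\epsilon y-v)_\tau\big)\Big\}.
\end{equation}
The infimum is over $v,w\in C^\infty(\overline\B)^3$ with $w\in\mathcal W$. Here $v$
is the velocity of the lattice and $w$ is that of the mixture.

\begin{theorem}\label{asym}
Along every sequence with $h\to0$ and $R\to\infty$, the value $h=0$ being allowed, and
uniformly in the symmetric traceless matrix $\epsilon\ne0$,
\[
\hat\eta\sim\frac{\eta\,\mathcal E}{2|\B||\epsilon|^2}.
\]
\end{theorem}

\begin{corollary}\label{cor}
There are constants $\kappa_\ex,\kappa_\sh\in(0,1)$ such that, along any such sequence:
\begin{enumerate}
\item[(i)] $\hat\eta_*\sim\eta M_*/2$ if and only if $M_*/R\to0$;
\item[(ii)] $\hat\eta_*\sim\kappa_*\eta M_*/2$ if $M_*/R\to\infty$ and $M_*/R^2\to0$;
\item[(iii)] $\hat\eta_*\sim\eta R^2/(10k)$ if and only if $M_*/R^2\to\infty$.
\end{enumerate}
\end{corollary}

\subsection{The limit problems}

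The quadratic form $\mathcal E$ splits as in \eqref{split}. So we take
$\epsilon=\epsilon^*$ and write $M=M_*$, $q=q_*$. Passing to a subsequence, we assume
that
\[
R/M\to\alpha\in[0,\infty],\qquad R^2/M\to\lambda\in[0,\infty].
\]
If $\lambda<\infty$, then $\alpha=0$. Put $\mu=M$ if $\lambda>0$ and $\mu=R^2$ if
$\lambda=0$. Then $\mu\asymp m_*$ along the sequence.

For symmetric fields we have
\begin{equation}\label{coer}
\|v\|_\B^2+\|v\|_S^2\le2\int_\B q_\ex(v)\quad(*=\ex),\qquad
\|v\|^2_{H^1(\B)}\le C\int_\B\big(q_\ex(v)+q_\sh(v)\big)\quad(*=\sh).
\end{equation}
The second inequality is Korn's. The first follows from
$v_i^2\le y_i\int_0^{y_i}(\partial_iv_i)^2$, since $|y_i|\,dS$ is the area element
projected along $e_i$.

Let $\mathcal X$ be the space of symmetric $v\in L^2(\B)^3$ such that, for each $i$,
\[
\partial_iv_i\in L^2(\B)\quad(*=\ex),\qquad
v_i\in H^1(\B)\text{ and }\partial_iv_i=0\quad(*=\sh).
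\]
By \eqref{coer}, these fields have traces in $L^2(S)$. Define
\[
\ell=\begin{cases}
\displaystyle\inf_{v\in\mathcal X\cap\mathcal W}\ \int_\B q(v)+\alpha\beta(\epsilon y-v),
&\lambda=\infty,\\[2mm]
\displaystyle\inf_{v\in\mathcal X,\,w\in\mathcal W}\ \int_\B q(v)+\lambda k^{-1}\|w-v\|_\B^2,
&0<\lambda<\infty,\\[2mm]
k^{-1}\|\epsilon y\|_\B^2=|\B||\epsilon|^2/(5k),&\lambda=0.
\end{cases}
\]
If $\alpha=\infty$, then $v=\epsilon y$ on $S$. Jensen's inequality then gives
$\ell=|\B||\epsilon|^2$, attained at $v=\epsilon y$.

\begin{proof}[Proof of Theorem \ref{asym} and Corollary \ref{cor}]
Lemmas \ref{liminf} and \ref{limsup} below show that $J/(R^3\mu)$ and $\mathcal E/\mu$
both tend to $\ell$. By \eqref{etaJ} and \eqref{m1}, $\ell>0$ and
$\hat\eta\sim\mu\ell/(2|\B||\epsilon|^2)$. Every subsequence has a further subsequence
of this kind. This proves the theorem, and the three asymptotic formulas of the
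corollary.

For the remaining claims, let
\[
f=(5|y|^2-3)\epsilon y-2(y\cdot\epsilon y)y\quad\text{or}\quad
f=\big(y_2(2y_2^2+y_3^2-1),\,y_1(2y_1^2+y_3^2-1),\,0\big),
\]
according as $*=\ex$ or $*=\sh$. This field belongs to $\mathcal X$, is solenoidal and
tangential on $S$, and satisfies $\int_\B\epsilon:Df=\int_S\epsilon y\cdot f>0$.
Taking $v=w=\epsilon y-\gamma f$ with small $\gamma>0$ gives $\ell<|\B||\epsilon|^2$
whenever $\alpha<\infty$ and $\lambda>0$. If $\lambda=0$, then $\hat\eta=O(R^2)$ is
negligible compared with $M$. This proves the necessity in (i), and $\kappa_*<1$.

If $0<\lambda<\infty$, the choice $w=\epsilon y$, $v=\gamma\epsilon y$ with small
$\gamma>0$ gives $\ell<\lambda k^{-1}\|\epsilon y\|_\B^2$. If $\lambda=\infty$, then
$\hat\eta=o(R^2)$. This proves the necessity in (iii).
\end{proof}

\begin{lemma}\label{density}
Each infimum defining $\ell$ is approached by fields in $C^\infty(\overline\B)^3$ that
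satisfy all the constraints except possibly symmetry.
\end{lemma}

\begin{proof}
If $0<\lambda<\infty$, dilate and mollify $v$, and approximate $w-\epsilon y$ in $L^2$
by solenoidal fields in $C_c^\infty(\B)^3$. Now let $v\in\mathcal X\cap\mathcal W$. It
suffices to approximate $v$ in the seminorm $(\int q)^{1/2}$ and in $L^2(S)$.

\emph{Extension.} Approximate the functions $\partial_iv_i$ in $L^2$ by polynomials
that are even in each variable and have sum zero. Integrating from $y_i=0$ gives
solenoidal polynomial fields $v^\circ$, which converge to $v$ by \eqref{coer}. The
defect $g=(\epsilon y-v^\circ)\cdot n$ is smooth on $S$, even in each variable, of mean
zero, and small in $L^2(S)$.

The three sets $\{|y_i|>\frac12\}$ cover $S$ and have common points. With a partition
of unity and a bump function in their intersection, write $g=g^1+g^2+g^3$. Here $g^i$
is smooth, even, of mean zero, supported in $\{|y_i|>\frac12\}$, and
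$\|g^i\|_S\le C\|g\|_S$. Regard $g^3$ as a function on the disk $|y'|<\sqrt3/2$, and put
$s=\sqrt{1-|y'|^2}$. Since $\int g^3s^{-1}dy'=0$, there is a smooth field $\psi(y')$,
compactly supported in the disk, with
\[
\dv'(s\psi)=g^3/s,\qquad\|\psi\|_{H^1}\le C\|g\|_S .
\]
The field $f^3=(-\psi,\,y_3\dv'\psi)$ is smooth and solenoidal. On $S$ it satisfies
$f^3\cdot n=s\dv'(s\psi)=g^3$. Moreover,
$\int_\B q_\ex(f^3)+\|f^3\|_S^2\le C\|g\|_S^2$. Construct $f^1$ and $f^2$ in the same
way. Then $v^\circ+f^1+f^2+f^3$ is the required approximation.

\emph{Shear.} Let $f=v-\epsilon y$. Each $f_i$ is independent of $y_i$, and $f_3=0$ by
symmetry. Since $f\cdot n=0$, we have $f=g\,(-y_2,y_1,0)$ on $S$, where $g$ is even in
$y_1$ and $y_2$. Conversely, $g$ determines $f$ in $\B$. On $S$ write
$y'=r(\cos\vartheta,\sin\vartheta)$ with $r^2=1-y_3^2$, regard $g$ as a function of
$(\vartheta,y_3)$, and put $X=r^2\sin\vartheta\cos\vartheta\,\partial_3g$. A change of
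variables gives
\begin{align*}
\|\nabla f\|_\B^2&=\iint\Big[r^2(g^2+g_\vartheta^2)+(X+y_3\sin^2\vartheta\,g_\vartheta)^2
+(X-y_3\cos^2\vartheta\,g_\vartheta)^2\Big]d\vartheta\,dy_3\\
&\asymp\iint\big(r^2g^2+g_\vartheta^2+X^2\big)\,d\vartheta\,dy_3 .
\end{align*}
Since $g$ is even, it has no jumps in $\vartheta$ across the coordinate planes.

Hardy's inequality in $y_3$ shows that $g\sin\vartheta\cos\vartheta\in L^2$. We may
therefore cut off $g$ in the region $r^2<2\gamma$, with a cutoff of slope $C/\gamma$,
and the error tends to zero with $\gamma$. Next mollify in $y_3$, and then truncate the
Fourier series in $\vartheta$. This approximates $g$, in the above norm, by finite sums
$\sum c_l(y_3)\cos2l\vartheta$ with $c_l\in C_c^\infty(-1,1)$. The function
$\cos2l\vartheta$ is a polynomial in $y_2^2/r^2$, and also in $y_1^2/r^2$. So the
corresponding fields are smooth on $\overline\B$. They have mean zero, and hence
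converge to $f$ in $H^1(\B)$.
\end{proof}

\subsection{Lower bound near close packing}

For $\psi\in C_c(\overline Y)$ let $\psi^R(x)=\psi(x/|x|,\,x,\,R-|x|)$. Then
\begin{equation}\label{equi}
R^{-2}\int_\Omega\psi^R\to\int_Y\psi,\qquad
\nabla\psi^R=(\nabla_n\psi)^R+O(1/R)\quad\text{for smooth }\psi .
\end{equation}
It suffices to check the limit for $\psi=\varphi(n,t)e^{2\pi i\,z\cdot\theta}$ with
$z\in\Z^3$. For $z\neq0$ it is the Riemann--Lebesgue lemma in the variable $z\cdot n$.

\begin{lemma}\label{liminf}
We have $\liminf J/(R^3\mu)\ge\ell$ and $\liminf\mathcal E/\mu\ge\ell$.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. By Lemma \ref{denseup}, $J\le CR^3\mu$. Let
$u_R(y)=u(Ry)/R$, and let $v_R(y)=\tilde v(Ry)/R$ for $|y|<1-4/R$. By \eqref{solid2},
$\int q_j(v_R)\le C\mu/M_j$ for both $j$. By \eqref{coer}, $v_R$ converges weakly to some
$v\in\mathcal X$, together with the derivatives appearing in the definition of
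$\mathcal X$. Moreover, $v=0$ if $\lambda=0$. By \eqref{solid1}, $u_R$ converges weakly
in $L^2$ to some $w\in\mathcal W$, and $w=v$ if $\lambda=\infty$. For $\lambda>0$,
\eqref{solid2} and \eqref{IM} give
\begin{equation}\label{lowneck}
\liminf\frac{\|\nabla u\|^2_{\Gamma_\rho}}{R^3\mu}\ge\int_\B q(v)-C\rho .
\end{equation}
This settles the case $\lambda=\infty$, $\alpha=0$.

Let $T_\rho$ be the $\rho$-neighborhood of the lines $z+\R e_i$, $z\in\Z^3$. It is
periodic, contains $\Gamma_\rho$, and has density $O(\rho^2)$. In the other cases we
bound the dissipation outside $T_\rho$, add \eqref{lowneck} if $\lambda>0$, and let
$\rho\to0$.

\emph{The case $\lambda<\infty$.} Here $u_R$ and $R^{-1}\nabla u_R$ are bounded in
$L^2(\B)$. By \cite[Proposition 1.14]{A}, they two-scale converge to $W(y,\theta)$ and
$\nabla_\theta W$, for some $W\in L^2(\B;H^1(\T^3)^3)$. For almost every $y$, the field
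$W(y,\cdot)$ is solenoidal, has mean $w(y)$, and is rigid on $B(0,\frac12)$. By Lemma
\ref{contact}(ii) and periodicity, it is constant on that ball. The constant is $v(y)$,
because $V^z$ is the mean of $u$ on $B(z,\frac14)$. Hence
$\int_{\T^3}|\nabla_\theta W|^2\ge k^{-1}|w-v|^2$. By lower semicontinuity,
\[
\liminf R^{-5}\|\nabla u\|^2_{\Omega\setminus T_\rho}
\ge\int_\B\int_{\T^3\setminus T_\rho}|\nabla_\theta W|^2 .
\]
This proves the bound. For $\lambda=0$ we also use $\|w\|_\B\ge\|\epsilon y\|_\B$, which
holds because $\epsilon y$ is a gradient.

\emph{The case $\lambda=\infty$, $\alpha>0$.} Here $J\le CR^4$. The field
$f=(u-\epsilon x)/R$ vanishes on $\partial\Omega$ and satisfies $\|\nabla f\|\le CR$. Its
norm on the layer $R-|x|<L$ is therefore at most $CLR$. By \eqref{equi} and weak
compactness, there is a field $W$ on $Y$ such that
\[
R^{-2}\int_\Omega f\psi^R\to\int_YW\psi,\qquad
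R^{-2}\int_\Omega\psi^R\nabla f\to\int_Y\psi\nabla_nW
\]
for all $\psi\in C_c(\overline Y)$. It is square integrable at bounded depth and
vanishes at $t=0$. Moreover, $\nabla_nW\in L^2(Y)$, and
\begin{equation}\label{lowwall}
\liminf R^{-4}\|\nabla u\|^2_{\Omega\setminus T_\rho}
\ge\int_{Y\cap\{\theta\notin T_\rho\}}|\nabla_nW|^2 .
\end{equation}
Almost every slice of $W$ is solenoidal. It is also rigid on each of its spheres. Indeed,
$h\to0$, and $R-|z|=R-|x|+(x-z)\cdot x/|x|+O(1/R)$ for $x$ near the wall and
$|x-z|\le1$.

For almost every $n$, no component of $n$ vanishes and $\Z^3\cdot n$ is dense in $\R$. Each
center of a slice is then a vertex of a unit cube of centers, which extends away from the
wall. Any two such cubes are connected through common faces. By Lemma \ref{contact}(ii),
all spheres of the slice share one rigid motion. Its angular velocity is a measurable
function of $\sigma$, invariant under shifts by $\Z^3\cdot n$, and hence constant. It
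vanishes because $\nabla_nW\in L^2(Y)$. The same invariance shows that the translational
velocity depends only on $n$. We call it $-\xi(n)$. Then $W+\xi$ vanishes on the spheres,
and $W+\xi\in L^2(Y)$ by Poincar\'e's inequality.

We claim that $\xi=\epsilon y-v$ on $S$. Fix $i$ and $\varphi\in C^\infty(\overline\B)$.
For $t>4$, the divergence theorem and the weak convergence of $v_{R,i}$ and
$\partial_iv_{R,i}$ give
\[
\int_{|y|=1-t/R}\varphi\,v_{R,i}\,n_i\to\int_S\varphi\,v_in_i ,
\]
boundedly in $t$. Average over $4<t<4+L$, and use $\|u-\tilde v\|_{\Omega'}\le CR^2$. In
the limit we obtain
\[
\frac1L\int_{Y\cap\{4<t<4+L\}}\varphi(n)\,(W+\epsilon n)_i\,n_i
=\int_S\varphi\,v_in_i+O(L^{-1/2}).
\]
Letting $L\to\infty$ proves the claim. In particular, $\xi$ is tangential, and
$\int_Y|\nabla_nW|^2\ge\beta(\epsilon y-v)$. For $\alpha<\infty$ the bound follows from
\eqref{lowneck} and \eqref{lowwall}. For $\alpha=\infty$ we have $J=o(R^4)$, so
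$\beta(\epsilon y-v)=0$, and \eqref{lowneck} suffices.

Finally we treat $\mathcal E$. The choices $w=\epsilon y$ and $v=\epsilon y$ or $v=0$ give
$\mathcal E\le C\mu$. By convexity, near-minimizers in \eqref{model} can be taken
symmetric. By \eqref{coer} they converge weakly, together with the traces of the first
field, to some $v\in\mathcal X$ and $w\in\mathcal W$. As before, $v=0$ if $\lambda=0$,
and $w=v$ if $\lambda=\infty$. Each term in \eqref{model} is weakly lower semicontinuous,
which gives the bound.
\end{proof}

\subsection{Upper bound near close packing}

\begin{lemma}\label{limsup}
We have $\limsup J/(R^3\mu)\le\ell$ and $\limsup\mathcal E/\mu\le\ell$.
\end{lemma}

\begin{proof}
Take smooth competitors $v,w$ from Lemma \ref{density}, with $w=v$ if $\lambda=\infty$.
For $\alpha=\infty$ take $v=w=\epsilon y$, and for $\lambda=0$ take $v=0$,
$w=\epsilon y$. Inserting them in \eqref{model} proves the bound for $\mathcal E$.

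Let $V$ and $U$ be as in Lemma \ref{lub}, with $U=0$ if $\lambda=0$. If $\alpha=\infty$,
Lemma \ref{correct} with $u_0=U$ and $F=U-V$ proves the bound for $J$. In the other two
cases, constants may depend on $v$, $w$, and $\rho$.

\emph{The case $\lambda<\infty$.} Apply Lemma \ref{contact}(i), at each contact, to the
minimizers defining $k$. The changes are locally supported and solenoidal, so they have
mean zero. We obtain periodic solenoidal fields $W^j$ of mean $e_j$, which vanish on the
spheres and necks. They converge to the minimizers in $H^1$ as $\rho\to0$. Write
$W^j=e_j+\curl\Psi^j$ with $\Psi^j$ periodic. Put $b(x)=R(w-v)(x/R)$ and, summing over $j$,
\[
u_0=\zeta\,(U+b_jW^j)+(1-\zeta)\epsilon x,\qquad
F=u_0-Rw(x/R)-\curl(\zeta b_j\Psi^j).
\]
These fields satisfy the hypotheses of Lemma \ref{correct}. For $|x|<R-\frac12$ we have
\[
\dv u_0=\dv U+\nabla b_j\cdot W^j,\qquad F=U-V-\nabla b_j\times\Psi^j,
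\]
and both have norm $O(R^{3/2})$. In the remaining shell, $\nabla u_0$ and $F$ have norm
$O(R^2)$. In $\Gamma_\rho$ we have $u_0=U$. Outside $\Gamma_\rho$, $\nabla u_0$ differs
from $b_j\nabla W^j$ by a term of norm $O(R^2)$. Lemmas \ref{correct} and \ref{lub} give
\[
J\le\|\nabla U\|^2_{\Gamma_\rho}
+R^5\int_\B\int_{\T^3}\big|(w-v)_j\nabla W^j\big|^2+o(R^5).
\]
Divide by $R^3\mu$, use Lemma \ref{lub}, and then let $\rho\to0$.

\emph{The case $\lambda=\infty$, $\alpha<\infty$.} Let $\xi=\epsilon y-v$ on $S$. Apply
Lemma \ref{contact}(i), in each slice, to the minimizer defining $\beta(\xi)$. The
construction is linear and commutes with lattice translations. It yields a competitor $W$
that also vanishes in the necks of its slices, and $\int_Y|\nabla_nW|^2\to\beta(\xi)$ as
$\rho\to0$. Let $\mathcal O\subset Y$ be the closure of the set occupied by the spheres and
necks of the slices.

Given $\gamma\in(0,1)$, we construct $L\ge1$ and a field $W'\in C^\infty(\overline Y)^3$.
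It will vanish for $t\ge L$ and near $\mathcal O$, equal $\xi$ at $t=0$, and satisfy
\begin{equation}\label{approx}
\|W'-W\|_Y+\|\nabla_n(W'-W)\|_Y\le\gamma,\qquad\|\nabla_n\cdot W'\|_Y\le\gamma/L .
\end{equation}
First multiply $W$ by a cutoff in $L/4<t<L/2$. The divergence so created has norm at most
$CL^{-1}\|W\|_{\{t>L/4\}}=o(1/L)$. Fix $L$ so large that \eqref{approx} holds with
$\gamma/2$ in place of $\gamma$. Each further change can be made arbitrarily small in the
norm $\|\cdot\|_Y+\|\nabla_n\cdot\|_Y$.

Subtract $\chi(t)\xi(n)$, where $\chi$ is smooth, $\chi(0)=1$, and $\chi=0$ for
$t\ge\frac14$. In each slice, the difference $Z$ vanishes on the wall, the spheres, and the
necks, whose union has a uniformly Lipschitz boundary. By Hardy's inequality, we may cut off
$Z$ within a small distance $\gamma'$ of this union. Next replace $Z(n,\theta,t)$ by
$Z(n,\theta,t+\gamma'')$, with $0<\gamma''\ll\gamma'$. The result also vanishes near the
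spheres with centers at depth greater than $1-\gamma''$, and near their necks. It therefore
vanishes in a uniform neighborhood of $\mathcal O$ and of $\{t=0\}$. Mollify in
$(\theta,t)$, which commutes with $\nabla_n$, and then in $n$ at a much smaller scale.
Adding back $\chi\xi$ gives $W'$.

Let $f=(W')^R$ and $u_0=U+Rf$. Then $u_0=\epsilon x$ on $\partial\Omega$. For large $R$, the
field $f$ vanishes on the spheres and on $\Gamma_\rho$. By \eqref{equi} and \eqref{approx},
\[
\|f\|\le CR,\qquad\|\dv f\|\le R\big(\gamma/L+o(1)\big),\qquad
\|\nabla f\|^2=R^2\Big(\int_Y|\nabla_nW'|^2+o(1)\Big),
\]
with $C$ independent of $\gamma$ and $L$.

Let $\nabla p$ be the orthogonal projection of $f$ onto gradients. Since $f$ is tangential on
$\partial\Omega$, we have $\Delta p=\dv f$ and $\partial_np=0$. Since the ball is convex,
$\|\nabla^2p\|\le\|\dv f\|$. On the layer $\Omega_L=\{R-L<|x|<R\}$, the trace inequality gives
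\[
\|\nabla p\|^2_{\Omega_L}\le CL\big(\|\nabla p\|\,\|\nabla^2p\|+R^{-1}\|\nabla p\|^2\big).
\]
Moreover, $\|\nabla p\|\le\|f\|$ and
$\|\nabla p\|^2=\int f\cdot\nabla p\le\|f\|\,\|\nabla p\|_{\Omega_L}$. Consequently,
\[
\|\nabla p\|^4\le CL\|f\|^3\big(\|\dv f\|+R^{-1}\|f\|\big)\le CR^4\big(\gamma+o(1)\big).
\]
We apply Lemma \ref{correct} with $F=U-V+R\nabla p$. By Lemma \ref{lub},
\begin{gather*}
\|\dv u_0\|+\|F\|\le CR^2\big(\gamma^{1/4}+o(1)\big),\\
\|\nabla u_0\|^2\le R^3M\Big(\int_\B q(v)+o(1)\Big)
+R^4\Big(\int_Y|\nabla_nW'|^2+o(1)\Big).
\end{gather*}
Divide by $R^3M$, and recall that $R/M\to\alpha<\infty$. Letting $R\to\infty$, then
$\gamma\to0$, and then $\rho\to0$, we obtain
\[
\limsup\frac J{R^3M}\le\int_\B q(v)+\alpha\beta(\xi).
\]
Lemma \ref{density} completes the proof.
\end{proof}

\end{document}
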